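\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\hs}{\widehat{\mathbb{S}}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\map}{map}
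\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ext}{Ext}

\title{The Hasse principle for the motivic stable stems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an element of the motivic stable stems of a global field, outside the stem $-2$, is zero as soon as it is zero over every completion. This holds at each odd prime different from the characteristic. It holds at the prime two for a class of fields which includes the function fields of odd characteristic and the number fields containing $\sqrt{-1}$. In contrast, the $2$-complete sphere violates the Hasse principle over $\Q$, and over every number field with a real place. This answers a question of Kong and Quigley. We compute the kernel over $\Q$ in weights $-4k$ from the classical and real motivic stable stems, and we decide the question for all quadratic fields.
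\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The motivic stable stems $\pi_{**}^F(\s)$ of a field $F$ combine the classical stable stems with the arithmetic of $F$. By a theorem of Morel \cite{Mor12}, the group $\pi_{0,0}^F(\s)$ is the Grothendieck--Witt group of $F$. When $F$ is a global field, the Hasse--Minkowski theorem therefore says that the \emph{Hasse map}
\[
\pi_{s,w}^F(\s)\longrightarrow \prod_v \pi_{s,w}^{F_v}(\s)
\]
is injective for $(s,w)=(0,0)$. This paper is about the other bidegrees.

We first recall what is known. Beyond Morel's line, the first two Milnor--Witt stems were determined by R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite{RSO19,RSO21}. Bachmann, Burklund and Xu \cite{BBX25} describe the completed stems of a large class of fields, including those with all $\ell$-power roots of unity. Bachmann and {\O}stv{\ae}r \cite{BO22} describe those of regular number rings in terms of $\R$, $\C$ and finite fields.

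The Hasse map was introduced as a computational tool by Ormsby and {\O}stv{\ae}r \cite{OO13}, who used it for the truncated Brown--Peterson spectra over $\Q$. Balderrama, Culver and Quigley \cite{BCQ21} proved a Hasse principle for the $E_2$-page of the motivic Adams spectral sequence of the sphere. Kong and Quigley \cite{KQ22} studied the Hasse map for $kq$ and for $L=\fib(\psi^3-1\colon kq\to kq)$, and asked whether it is injective for the sphere itself.

Injectivity on a page of a spectral sequence does not settle this. A completion can have more Galois invariant classes than the global field, and these can support differentials with no global counterpart. We show that this does no harm at odd primes, or at the prime two under an arithmetic hypothesis. At real places it produces counterexamples.

\subsection{Summary of results}

Let $F$ be a global field and $\ell$ a prime different from its characteristic. For a field $K$, let $\hs$ be the $(\ell,\eta)$-completed sphere over $K$, and write $\hpi_{s,w}^K=\pi_{s,w}^K(\hs)$. For $\ell=2$ and $K$ a number field or one of its completions, $\hs$ is the $2$-completed sphere \cite{HKO11}, which is the setting of \cite{KQ22}. Put
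\[
\Sha_{s,w}(F;\ell)=\ker\Big(\hpi_{s,w}^F\longrightarrow\prod_v\hpi_{s,w}^{F_v}\Big),
\]
where $v$ runs over all places. Let $\Gamma\subseteq\Z_\ell^\times$ and $\Gamma_v\subseteq\Gamma$ be the images of the cyclotomic characters of $F$ and $F_v$.

\begin{defin}
A place $v$ is \emph{exceptional} if $\ell=2$ and $-1\in\Gamma_v$. The pair $(F,\ell)$ is \emph{admissible} if either
\begin{enumerate}
\item $\Gamma$ is procyclic, or
\item $F$ has exactly one or two exceptional places, and $\Gamma_v=\Gamma$ for each of them.
\end{enumerate}
\end{defin}

Exceptional places are real or dyadic. Condition (1) holds if $\ell$ is odd, if $F$ is a function field, or if $F$ contains $\sqrt{-1}$ or $\sqrt{-2}$. If $(F,2)$ is admissible, then $F$ has no real place.

\begin{thmx}\label{MT:A}
Let $(F,\ell)$ be admissible.
\begin{enumerate}
\item For every $r\geq1$, the Hasse map for $\hs/\ell^r$ is injective in all bidegrees.
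\item $\Sha_{s,w}(F;\ell)=0$ for all $s\neq-2$ and all $w$. In the remaining stem,
\[
\hpi_{-2,w}^F\cong H^{2,-w}(F;\Z_\ell)\quad\text{and}\quad \Sha_{-2,w}(F;\ell)\cong\bigcap_{r}\ell^rH^{2,-w}(F;\Z_\ell).
\]
\item The Hasse map for the uncompleted sphere $\s_{(\ell)}$ is injective for all $s\neq-2$ and all $w$.
\end{enumerate}
\end{thmx}

The exception in stem $-2$ is inherited from motivic cohomology; the wild kernel of $K_2$ is a familiar instance. Applying (3) at all primes gives an extension of the Hasse--Minkowski theorem to the other stems.

\begin{cor}
Let $s\neq-2$. The Hasse map is injective on $\pi_{s,w}^F(\s)$ if $F$ is a number field containing $\sqrt{-1}$. It is injective on $\pi_{s,w}^F(\s)[1/2]$ for every number field, and on $\pi_{s,w}^F(\s)[1/p]$ for every global field of characteristic $p>0$.
\end{cor}

The pair $(\Q,2)$ is not admissible, and here the answer to the question of Kong and Quigley is no. Let $\pi_n$ be the $2$-complete classical stable stems, so that $\hpi^\C_{n,-q}=\pi_n\cdot\tau^q$ for $q\geq0$. For $k\geq 1$, let $R_{n,k}\subseteq\pi_n$ be the image of $\hpi_{n,-4k}^\R\to\hpi_{n,-4k}^\C$.

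\begin{thmx}\label{MT:B}
Let $\ell=2$ and $s\neq-2$.
\begin{enumerate}
\item $\Sha_{s,w}(\Q;2)$ is a subquotient of the cokernel of $\hpi^\R_{s+1,w}\to\hpi^\C_{s+1,w}$. In particular, it is zero if $s<-2$ or $w=0$.
\item For each $k\geq1$ there is a class $x_k\in\hpi_{-1,-4k}^\Q$ such that multiplication by $x_k$ induces an isomorphism
\[
\frac{\pi_{s+1}}{\pi_{s+1}[2^{\nu(k)+4}]+R_{s+1,k}}\xrightarrow{\ \cong\ }\Sha_{s,-4k}(\Q;2).
\]
\item $\Sha_{-1,-4k}(\Q;2)\cong\Z/2$ for every $k\geq1$.
\end{enumerate}
\end{thmx}

There are two general sources of counterexamples at the prime two: real places, and the special case of the Grunwald--Wang theorem.

\begin{thmx}\label{MT:C}
Let $F$ be a number field.
\begin{enumerate}
\item If $F$ has a real place, then $\Sha_{-1,-4k}(F;2)\neq0$ for every $k\geq1$.
\item Suppose that $F$ is totally imaginary, that $r\geq4$, and that some $a\in F^\times$ is a $2^r$-th power in every completion but not in $F$. Then $\Sha_{2^{r-1}-2,-1}(F;2)\neq0$.
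\end{enumerate}
\end{thmx}

\begin{cor}\label{Cor:Quadratic}
Let $F=\Q(\sqrt d)$ with $d$ squarefree. Then $\Sha_{s,w}(F;2)=0$ for all $s\neq-2$ and all $w$ if and only if one of the following holds:
\begin{enumerate}
\item $d=-1$ or $d=-2$;
\item $d<0$, $d\not\equiv7\pmod 8$ and $d\not\equiv\pm2\pmod{16}$.
\end{enumerate}
\end{cor}

\begin{rem}
It is stated in \cite[\S5]{KQ22} that $L$ satisfies the Hasse principle over $\Q$. This needs a correction, since the classes $x_k$ remain nonzero in $L$. See Remark \ref{Rmk:L}.
\end{rem}

\begin{rem}
The proof of Theorem \ref{MT:A} does not compute the stems. In a fixed weight, and over a field of cohomological dimension two, motivic and \'etale homotopy differ in only two slices. We treat the lower one by hand. From the other we delete the summands which cannot affect the given stem. What remains embeds in the cohomology of an \'etale sheaf of spectra, to which class field theory applies. We use \cite{BBX25} to control the Galois action on this sheaf. Theorem \ref{MT:B} uses a variant of the pullback square of \cite{BO22}.
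\end{rem}

\begin{rem}
Two questions remain. First, there are totally imaginary fields to which neither Theorem \ref{MT:A} nor Theorem \ref{MT:C} applies at $\ell=2$. Second, we do not know an element of $\Sha_{s,w}(\Q;2)$ with $s\geq0$. By Theorem \ref{MT:B}, an example in weight $-4k$ requires an element of order at least $32$ in $\pi_{s+1}$. We show in Proposition \ref{Prop:Freyd} that the absence of examples would contradict Freyd's generating hypothesis.
\end{rem}

\subsection{Outline}

Section \ref{Sec:Background} recalls the slices of the sphere and the other results we use. Section \ref{Sec:Etale} proves a Hasse principle for \'etale sheaves of spectra. Section \ref{Sec:Sphere} deduces Theorem \ref{MT:A}. Section \ref{Sec:Two} treats the prime two and proves Theorems \ref{MT:B} and \ref{MT:C}.

\subsection{Conventions}

\begin{enumerate}
\item All fields have characteristic different from $\ell$. We write $B=\Spec\Z[1/\ell]$ and $\Omega=\Q(\mu_{\ell^\infty})$.
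\item A field is \emph{small} if its $\ell$-cohomological dimension is at most two. Nonarchimedean local fields and $\Omega$ are small, and so is $F$ when $(F,\ell)$ is admissible.
\item Bidegrees are $(s,w)$, with $s$ the stem and $w$ the weight. Thus $|\tau|=(0,-1)$, and $|[a]|=(-1,-1)$ for a unit $a$. We put $\rho=[-1]$.
\item For $E\in SH(B)$ and a $B$-scheme $U$, we write $\pi_{s,w}^U(E)$ for the homotopy groups of the pullback of $E$ to $U$.
\item $H^{p,q}$ is motivic cohomology and $H^p$ is \'etale cohomology. The effective covers and slices are $f_n$ and $s_n$.
\item $P[m]$ is the $m$-torsion in a group $P$, and $\nu$ is the $2$-adic valuation. For a finite Galois module $N$, we write $N^*=\operatorname{Hom}(N,\mu_{\ell^\infty})$.
\end{enumerate}

\section{Background}\label{Sec:Background}

\subsection{The slices of the sphere}

Let $\Ext^{f,2n}$ be the $\ell$-local Adams--Novikov $E_2$-page. By \cite{Lev14} and \cite[Thm.~2.12, Cor.~2.17]{RSO19}, there is an equivalence over $B$
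\begin{equation}\label{Eqn:Slices}
s_n\s_{(\ell)}\simeq\bigoplus_f\Sigma^{2n-f,n}H(\Ext^{f,2n}),
\end{equation}
and the slice tower is compatible with base change to fields. Here $s_0\s_{(\ell)}=H\Z_{(\ell)}$. For $n>0$, the groups $\Ext^{f,2n}$ are finite and vanish unless $1\leq f\leq n$. Over a field, $\lim_N\s_{(\ell)}/f_N\s_{(\ell)}$ is the $\eta$-completion of $\s_{(\ell)}$ \cite[Thm.~3.50]{RSO19}.

Let $K$ be a field and $P$ a finite abelian $\ell$-group. By the norm residue theorem \cite{Voe11},
\begin{equation}\label{Eqn:BL}
H^{p,q}(K;P)\cong\begin{cases}H^p(K;P(q))&\text{if }0\leq p\leq q,\\0&\text{otherwise.}\end{cases}
\end{equation}
Together with \eqref{Eqn:Slices}, this gives the following.

\begin{lem}\label{Lem:Small}
Let $K$ be small and $n>0$. Then $\pi_{s,w}^K(s_n\s_{(\ell)})$ has finite exponent, and it is zero if $n>s+2$.
\end{lem}

\subsection{\'Etale realization}

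Call an \'etale sheaf of spectra $Y$ on $B$ \emph{finite} if its homotopy sheaves are locally constant sheaves of finite $\ell$-groups, almost all zero. For a connected $B$-scheme $U$, the descent spectral sequence
\[
H^p(U;\pi_nY)\Rightarrow\pi_{n-p}Y(U)
\]
gives a finite decreasing filtration $\Fil^p(U)$ of $\pi_sY(U)$. It has
\[
\Fil^0/\Fil^1\subseteq H^0(U;\pi_sY),\qquad \Fil^1/\Fil^2\subseteq H^1(U;\pi_{s+1}Y),
\]
and $\Fil^2/\Fil^3$ is a subquotient of $H^2(U;\pi_{s+2}Y)$. For a small field $K$,
\begin{equation}\label{Eqn:Fil2}
\Fil^2(K)=H^2(K;\pi_{s+2}Y)/d_2H^0(K;\pi_{s+1}Y).
\end{equation}

Let $E\in SH(B)$ be a finite extension of spectra $\Sigma^{n,j}HP$, with $P$ a finite abelian $\ell$-group and $j\geq0$. Its \'etale realization \cite{Bac21} is a finite sheaf $Y$, and there are natural maps $\pi_{s,0}^U(E)\to\pi_sY(U)$. For $E=\Sigma^{0,j}HP$, the sheaf is $P(j)$, and these are the usual maps from motivic to \'etale cohomology \cite{Gei04,Spi18}.

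\subsection{The cyclotomic field}

We need one consequence of the description of the stems of fields containing $\mu_{\ell^\infty}$.

\begin{thm}[{\cite[Thm.~1.1 and \S1.3]{BBX25}}]\label{Thm:BBX}
The map $\hpi_{**}^{\Omega}\to\hpi_{**}^{\Qbar}$ has a section which is a ring homomorphism.
\end{thm}

In particular, $\tau$ lifts to $\hpi_{0,-1}^\Omega$. The section preserves $\ell^r$-torsion, so the universal coefficient sequence shows that
\begin{equation}\label{Eqn:Onto}
\pi_{**}^\Omega(\hs/\ell^r)\longrightarrow\pi_{**}^{\Qbar}(\hs/\ell^r)\quad\text{is surjective.}
\end{equation}

\subsection{Galois cohomology of global fields}

We use the Chebotarev density theorem, local duality, and Poitou--Tate duality \cite[Chs.~VII--IX]{NSW08}. The last says that the kernel of $H^2(F;N)\to\prod_vH^2(F_v;N)$ is dual to the kernel of $H^1(F;N^*)\to\prod_vH^1(F_v;N^*)$.

\begin{lem}\label{Lem:Reciprocity}
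Let $E$ be a global field, $N$ a finite $\ell$-primary Galois module, and $\lambda$ a finite place with $H^0(E;N^*)=H^0(E_\lambda;N^*)$. If $c\in H^2(E;N)$ vanishes at all places other than $\lambda$, then it vanishes at $\lambda$.
\end{lem}

\begin{proof}
For $\phi\in H^0(E;N^*)$, the Brauer class $\phi_*c$ has zero invariant away from $\lambda$. By reciprocity, its invariant at $\lambda$ is zero too. So $c|_{E_\lambda}$ pairs trivially with $H^0(E_\lambda;N^*)$, and it is zero by local duality.
\end{proof}

\section{The Hasse principle for sheaves of spectra}\label{Sec:Etale}

In this section we prove the following relative form of the Hasse principle.

\begin{thm}\label{Thm:Etale}
Let $(F,\ell)$ be admissible. Let $Y$ be a finite sheaf on $B$, and let $A\subseteq\pi_sY(B)$ be a finite subgroup. Assume that:
\begin{enumerate}
\item the sheaves $N=\pi_{s+1}Y$ and $N'=\pi_{s+2}Y$ are constant over $\Omega$;
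\item each element of $A$ which vanishes over $\Qbar$ already vanishes over $\Omega$.
\end{enumerate}
If $y\in\pi_sY(F)$ lies in the image of $A$ over $F_v$ for every finite place $v$, then $y$ lies in the image of $A$.
\end{thm}

We first pass to a finite level of the cyclotomic tower. Each $a\in A\cap\Fil^1(B)$ has a class $\bar a\in H^1(B;N)$. By (2), this class vanishes over $\Omega$, so it is inflated from $\Gal(\Omega/\Q)$. Choose $n$ so large that, with $\Delta=(\Z/\ell^n)^\times$:
\begin{itemize}
\item the actions on $N$, $N'$ and $N'^*$ factor through $\Delta$;
\item all the classes $\bar a$ are inflated from $\Delta$;
\item if $\ell=2$ and $v$ is a dyadic place which is not exceptional, then $-1$ is not in the image of $\Gamma_v$ in $\Delta$.
\end{itemize}
Let $\Delta_v$ be the image of $\Gamma_v$ in $\Delta$, and put $F_n=F(\mu_{\ell^n})$.

\subsection{Local fields}

\begin{lem}\label{Lem:Local}
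Let $v$ be a finite place which is not exceptional.
\begin{enumerate}
\item The differential $d_2\colon H^0(F_v;N)\to H^2(F_v;N')$ is zero.
\item If $a\in A$ restricts into $\Fil^2(F_v)$, then it restricts to zero.
\end{enumerate}
\end{lem}

\begin{proof}
We will factor $\Spec F_v\to B$ through a connected scheme $U$ such that $\pi_1U$ has image $\Delta_v$ in $\Delta$ and the map $H^2(U;N')\to H^2(F_v;N')$ is zero.

If $v\nmid\ell$, let $U$ be the spectrum of the valuation ring of $F_v$. Then $H^2(U;N')=0$.

If $v\mid\ell$, let $U$ be the spectrum of the ring of $\ell$-integers of the subfield $E=\Q(\mu_{\ell^n})^{\Delta_v}$ of $F_v$. Since $\ell$ is totally ramified in $\Q(\mu_{\ell^n})$, there is a single place $\lambda$ of $E$ above $\ell$, and its decomposition group is $\Delta_v$. Hence $H^0(E;N'^*)=H^0(E_\lambda;N'^*)$. A class in $H^2(U;N')$ vanishes at each finite place other than $\lambda$, as it is unramified there. It vanishes at the infinite places because either $\ell$ is odd, or $-1\notin\Delta_v$ and $E$ is totally imaginary. By Lemma \ref{Lem:Reciprocity}, it vanishes over $E_\lambda$, and so over $F_v$.

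In both cases $H^0(U;N)=H^0(F_v;N)$, so (1) follows from the naturality of $d_2$. For (2), note that $a\in\Fil^1(B)$ and that $\bar a$ vanishes over $F_v$. Inflation is injective on $H^1$, so $\bar a$ vanishes on $\Delta_v$, and hence over $U$. Thus $a|_U\in\Fil^2(U)$. The map $\Fil^2(U)\to\Fil^2(F_v)$ is zero by the choice of $U$.
\end{proof}

\subsection{Global fields}

Call a finite place \emph{full} if its decomposition group is all of $\Gal(F_n/F)$. If $\Gamma$ is procyclic, there is a full place by the Chebotarev theorem. There are then no exceptional places, since for $\ell=2$ an infinite procyclic $\Gamma$ is torsion free. Otherwise the exceptional places are full. Fix a full place $v_0$, and take it to be exceptional if exceptional places exist.

\begin{lem}\label{Lem:H1}
Let $T$ be a finite $\Gal(F_n/F)$-module. Suppose that $b\in H^1(F;T)$ vanishes over $F_{v_0}$ and over all nonarchimedean completions of $F_n$. Then $b=0$.
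\end{lem}

\begin{proof}
The restriction of $b$ to $F_n$ is a homomorphism which kills all decomposition groups, so it is zero by the Chebotarev theorem. Hence $b$ is inflated from $\Gal(F_n/F)$. As $v_0$ is full, inflation from this group to $F_{v_0}$ is injective on $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Etale}]
After subtracting an element of $A$, we may assume that $y$ vanishes at $v_0$. We show that $y=0$. For each finite place $v$, choose $a_v\in A$ which agrees with $y$ over $F_v$.

Restriction is injective on $H^0$, so $y\in\Fil^1(F)$ and all $a_v$ lie in $\Fil^1(B)$. The class $\bar y\in H^1(F;N)$ agrees with $\bar a_v$ over $F_v$. It therefore vanishes over the nonarchimedean completions of $F_n$. By Lemma \ref{Lem:H1}, $\bar y=0$. So $y$ is represented by some $c\in H^2(F;N')$.

By \eqref{Eqn:Fil2}, the restriction of $c$ to $F_{v_0}$ equals $d_2z$ for some $z\in H^0(F_{v_0};N)$. As $v_0$ is full, $z$ belongs to $H^0(F;N)$. Replacing $c$ by $c-d_2z$, we may assume that $c$ vanishes at $v_0$.

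Let $v$ be finite and not exceptional. Then $y$ vanishes at $v$ by Lemma \ref{Lem:Local}(2), and so $c$ vanishes at $v$ by Lemma \ref{Lem:Local}(1). The archimedean places have no $\ell$-primary cohomology in positive degrees. At most one place remains, and it is full, so $c$ vanishes there by Lemma \ref{Lem:Reciprocity}.

Thus $c$ is locally trivial. Lemma \ref{Lem:H1} shows that $H^1(F;N'^*)$ has no nonzero locally trivial class. By Poitou--Tate duality, $c=0$.
\end{proof}

\section{The Hasse principle for the sphere}\label{Sec:Sphere}

In this section we prove Theorem \ref{MT:A}.

\subsection{Finite coefficients}

Fix $s$, $w$ and $r$, and let $M=\Sigma^{0,-w}\s/\ell^r\in SH(B)$. By \eqref{Eqn:Slices},
\[
s_jM\simeq\bigoplus_n\Sigma^{n,j}HP_{j,n}.
\]
The sum is finite, and the $P_{j,n}$ are finite abelian $\ell$-groups which vanish for $n<j+w$. Choose $J\geq2$ with $J+w>s+6$, and put
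\[
M_0=f_0M/f_JM,\qquad M_1=f_1M/f_JM.
\]
The slices $s_jM$ with $j<i$ have no homotopy in weight $i$. Over a small field, those with $j\geq J$ have no homotopy in stems $\leq s+4$. So for every small field $K$,
\begin{equation}\label{Eqn:Truncate}
\pi^K_{m,w+i}(\hs/\ell^r)\cong\pi_{m,i}^K(M_i)\qquad(i=0,1,\quad m\leq s+3).
\end{equation}
Over $B$ and over any field, $\pi_{m,0}(s_0M)=P_{0,m}$. This gives a natural exact sequence
\begin{equation}\label{Eqn:Bottom}
\pi_{s+1,0}(M_0)\to P_{0,s+1}\xrightarrow{\ \delta\ }\pi_{s,0}(M_1)\to\pi_{s,0}(M_0)\to P_{0,s}.
\end{equation}

The group $\pi_{s,0}(M_1)$ need not embed in its \'etale analogue. \'Etale cohomology contains the Brauer group in weight one, and classes in $H^2(K;P_{1,s+3}(1))$ can support differentials into stem $s$. We remove their source. Define
\[
D=\bigoplus_{n\geq s+3}\Sigma^{n,1}HP_{1,n},\qquad E=\fib(M_1\to s_1M\to D),
\]
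where the second map is the projection onto a summand. Let $Y$ be the \'etale realization of $E$.

\begin{prop}\label{Prop:Embed}
\leavevmode
\begin{enumerate}
\item The map $\pi_{s,0}(E)\to\pi_{s,0}(M_1)$ is an isomorphism over $B$ and over every field.
\item For a small field $K$, the map $\pi^K_{s,0}(E)\to\pi_sY(K)$ is injective. For $K=\Qbar$, the map $\pi^K_{m,0}(E)\to\pi_mY(K)$ is an isomorphism for all $m$.
\item The sheaves $\pi_mY$ with $m\leq s+2$ are constant over $\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The groups $H^{p,1}(-;P)$ with $p\geq2$ vanish for fields. They also vanish for $B$, since $\operatorname{Pic}(B)=0$. Hence $\pi_{m,0}(D)=0$ for $m\leq s+1$.

(2) Consider the cofiber of the map from the motivic to the \'etale sections over $K$. By \eqref{Eqn:BL}, it is zero for $\Sigma^{n,j}HP$ with $j\geq2$. For $\Sigma^{n,1}HP$, it has the single homotopy group $H^2(K;P(1))$, in degree $n-2$. The spectrum $E$ is built from such pieces, and those with $j=1$ have $n\leq s+2$. So the cofiber for $E$ has no homotopy in degree $s+1$, which gives injectivity. For $K=\Qbar$ the cofiber is zero.

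(3) We first work in weight one. Compare the exact sequences
\[
\pi_{m+1,1}(D)\to\pi_{m,1}(E)\to\pi_{m,1}(M_1)\to\pi_{m,1}(D)
\]
over $\Omega$ and over $\Qbar$. The outer groups are weight zero motivic cohomology, so they do not depend on the field. Base change is surjective on the third group by \eqref{Eqn:Onto} and \eqref{Eqn:Truncate}. By the four lemma, it is surjective on $\pi_{m,1}(E)$.

The spectrum $E$ is $(\ell,\eta)$-complete, so $\tau\in\hpi_{0,-1}^\Omega$ acts on its homotopy groups. Over $\Qbar$, the map $\tau\colon\pi_{m,1}(E)\to\pi_{m,0}(E)$ is bijective, since this holds for $\Sigma^{n,j}HP$ when $j\geq1$. Therefore
\[
\pi_{m,0}^\Omega(E)\to\pi_{m,0}^{\Qbar}(E)\cong\pi_mY(\Qbar)
\]
is surjective. Its image is fixed by $\Gal(\Qbar/\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:A}(1)]
We identify $\pi_{s,0}(E)$ with $\pi_{s,0}(M_1)$ by Proposition \ref{Prop:Embed}(1). Let $A$ be the image of
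\[
P_{0,s+1}\xrightarrow{\ \delta\ }\pi_{s,0}^B(E)\to\pi_sY(B).
\]
We check the hypotheses of Theorem \ref{Thm:Etale}. The first is Proposition \ref{Prop:Embed}(3). For the second, suppose that $p\in P_{0,s+1}$ maps to zero in $\pi_sY(\Qbar)$. Then $\delta p=0$ over $\Qbar$, so $p$ lifts to $\pi_{s+1,0}^{\Qbar}(M_0)$. By \eqref{Eqn:Onto} and \eqref{Eqn:Truncate}, it lifts to $\pi_{s+1,0}^\Omega(M_0)$. Hence $\delta p=0$ over $\Omega$.

Now let $x\in\pi^F_{s,w}(\hs/\ell^r)\cong\pi_{s,0}^F(M_0)$ vanish at all finite places. Its image in $P_{0,s}$ is zero, so by \eqref{Eqn:Bottom} it lifts to some $y\in\pi_{s,0}^F(E)$. Over each $F_v$, the class $y$ lies in the image of $\delta$. By Theorem \ref{Thm:Etale}, there is a $p\in P_{0,s+1}$ such that $y-\delta p$ maps to zero in $\pi_sY(F)$. Proposition \ref{Prop:Embed}(2) gives $y=\delta p$, and so $x=0$.
\end{proof}

\subsection{The completed sphere}

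\begin{proof}[Proof of Theorem \ref{MT:A}(2)]
By part (1), an element of $\Sha_{s,w}(F;\ell)$ maps to zero in $\pi^F_{s,w}(\hs/\ell^r)$ for every $r$. Thus
\begin{equation}\label{Eqn:Divisible}
\Sha_{s,w}(F;\ell)\subseteq\bigcap_r\ell^r\hpi_{s,w}^F.
\end{equation}
By Lemma \ref{Lem:Small}, the map $\hpi_{s,w}^F\to H^{-s,-w}(F;\Z_\ell)$ has a kernel of finite exponent.

The group $H^{p,q}(F;\Z_\ell)$ is zero unless $0\leq p\leq2$, and it is torsion free for $p=0$. For $p=1$, it is zero if $q\leq0$. If $q>0$, its torsion is a quotient of the finite group $H^0(F;\Q_\ell/\Z_\ell(q))$. So for $s\neq-2$, the torsion subgroup of $\hpi_{s,w}^F$ has finite exponent. A derived $\ell$-complete group with this property is $\ell$-adically separated. Now \eqref{Eqn:Divisible} gives $\Sha_{s,w}(F;\ell)=0$.

Over a small field, the positive slices have no homotopy in stems $\leq-2$. This identifies $\hpi_{-2,w}$ with $H^{2,-w}(-;\Z_\ell)$ for $F$ and for all its completions. The local groups are zero for $w\geq-1$, and finite for $w\leq-2$ by local duality. Hence \eqref{Eqn:Divisible} is an equality in stem $-2$.
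\end{proof}

\subsection{The uncompleted sphere}

\begin{proof}[Proof of Theorem \ref{MT:A}(3)]
For odd $\ell$ we have $\s_{(\ell)}=\s^+\times\s^-$, where $\eta$ is zero on the first factor and invertible on the second. By \cite{Bac18}, $\pi^F_{**}(\s^-)$ is the product of the groups $\pi_{**}^{F_v}(\s^-)$ over the real places. So it suffices to treat $\s^+$, which is $\eta$-complete and hence slice complete. For $\ell=2$, put $\s^+=\s_{(2)}$. As $F$ has no real place, it has finite cohomological dimension, and the slice spectral sequence for $\s^+$ converges by \cite[Thm.~4]{Lev13}.

In both cases, Lemma \ref{Lem:Small} shows that $\pi_{s,w}^F(\s^+)\to H^{-s,-w}(F;\Z_{(\ell)})$ has a kernel of finite exponent. For $s\neq-2$, the target is a sum of a finite group and a free $\Z_{(\ell)}$-module. This is the known structure of the motivic cohomology of global fields \cite[Ch.~VI]{Wei13}. It follows that $\bigcap_r\ell^r\pi_{s,w}^F(\s^+)=0$. By part (1), every locally trivial class lies in this intersection.
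\end{proof}

\section{The prime two}\label{Sec:Two}

From now on $\ell=2$. For a $B$-scheme $U$, put
\[
\cS_w(U)=\lim_N\map_{SH(U)}\big(S^{0,w},(\s_{(2)}/f_N\s_{(2)})_U\big)^\wedge_2.
\]
If $U$ is the spectrum of a field, then $\pi_s\cS_w(U)=\hpi_{s,w}^U$, and we use the same notation for $U=B$. We define $f_i\cS_w$ and $\cS_w/f_i$ in the same way, using only the slices $n\geq i$ or $n<i$.

For $q\geq0$, the class $\tau^q$ identifies $\cS_{-q}(\C)$ with the $2$-complete topological sphere. This is \cite{Lev14} for $q=0$, and it follows for $q>0$ because $\tau$ is an isomorphism on each slice in these weights.

\subsection{A pullback square}

Let $K=\Q_5(5^{1/2^\infty})$, and choose a field embedding $K\subset\C$. The field $K$ has $2$-cohomological dimension one, it contains $\sqrt{-1}$, and $K^\times/2$ is generated by $2$.

The next result is a variant of the theorem of Bachmann and {\O}stv{\ae}r \cite{BO22}. We use $K$ in place of a finite field so that the square factors through $\Q$.

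\begin{prop}\label{Prop:Square}
The map $\cS_w(B)\to\cS_w(\R)\times_{\cS_w(\C)}\cS_w(K)$ is an equivalence. The same holds for $f_i\cS_w$ and $\cS_w/f_i$. In particular, $\hpi_{**}^B\to\hpi_{**}^\Q$ is split injective.
\end{prop}

\begin{proof}
By \eqref{Eqn:Slices}, it suffices to check mod two motivic cohomology. The localization sequence and the structure of $K^M_*(\Q)/2$ \cite[\S5]{OO13} show that $H^{**}(B;\F_2)$ has basis $\tau^i\rho^j$, $\tau^i[2]$ with $i,j\geq0$. The cohomology of $\R$ has basis $\tau^i\rho^j$, and $[2]=0$ there. The cohomology of $K$ has basis $\tau^i$, $\tau^i[2]$, and $\rho=0$ there. So
\[
0\to H^{**}(B;\F_2)\to H^{**}(\R;\F_2)\oplus H^{**}(K;\F_2)\to H^{**}(\C;\F_2)\to0
\]
is exact. The last assertion holds because the equivalence factors through $\cS_w(\Q)$.
\end{proof}

Let $\partial\colon\hpi^\C_{s+1,w}\to\hpi_{s,w}^B\subseteq\hpi_{s,w}^\Q$ be the Mayer--Vietoris boundary map. It is $\pi_*$-linear, and its kernel is the sum of the images of $\hpi^\R_{s+1,w}$ and $\hpi^K_{s+1,w}$.

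\begin{prop}\label{Prop:Image}
If $s\neq-2$, then $\Sha_{s,w}(\Q;2)\subseteq\im\partial$.
\end{prop}

\begin{proof}
Let $C$ be the cofiber of $\cS_w(B)\to\cS_w(\Q)$. For an odd prime $p$, let $C_p$ be the cofiber of $\cS_w(\Z_p)\to\cS_w(\Q_p)$.

With $H\F_2$ in place of the sphere, the localization sequence \cite{Gei04,Spi18} identifies the homotopy of $C$ with $\bigoplus_pH^{*-1,*-1}(\F_p;\F_2)$, and that of $C_p$ with the $p$-th summand. These groups lie in stems $-1$ and $-2$. So only finitely many slices contribute to a given homotopy group of $C$. This has two consequences.

First, $\pi_s(C/2^r)\cong\bigoplus_p\pi_s(C_p/2^r)$. Indeed, if we invert only finitely many odd primes instead of passing to $\Q$, the corresponding map is an equivalence on each slice, and we can take the colimit.

Second, the $2$-completed zero slice contributes to $C$ only in stems $-1$ and $-2$, and its contribution in stem $-1$ is torsion free. Hence, for $s\neq-2$, the torsion of $\pi_sC$ has finite exponent. Thus $\pi_sC$ is separated and embeds in $\prod_r\pi_s(C/2^r)$.

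It follows that a locally trivial class $x\in\hpi_{s,w}^\Q$ maps to zero in $\pi_sC$, so it lies in $\hpi^B_{s,w}$. It vanishes over $\R$ and over $K\supset\Q_5$, so it is in the image of $\partial$.
\end{proof}

\subsection{The rational numbers}

For $k\geq1$, define
\[
x_k=\partial(\tau^{4k})\in\hpi_{-1,-4k}^B.
\]

\begin{lem}\label{Lem:Trivial}
The class $x_k$ lifts to $\pi_{-1}f_2\cS_{-4k}(B)$, and it vanishes over every completion of $\Q$.
\end{lem}

\begin{proof}
We have $s_1\s_{(2)}=\Sigma^{1,1}H\F_2$, and the first slice differential on $s_0\s_{(2)}$ is reduction mod two followed by $Sq^2$ \cite[\S4]{RSO19}. Over $\R$, the Cartan formula gives $Sq^2(\tau^{4k})=0$. So the generator $\tau^{4k}$ of $H^{0,4k}(\R;\Z_2)$ lifts to $\pi_0(\cS_{-4k}/f_2)(\R)$. Since
\[
\pi_0(\cS_{-4k}/f_2)(\C)=H^{0,4k}(\C;\Z_2),
\]
the boundary of $\tau^{4k}$ in the square for $\cS_{-4k}/f_2$ is zero. This gives the lift.

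By Lemma \ref{Lem:Small}, $\pi_{-1}f_2\cS_{-4k}(\Q_p)=0$ for every prime $p$, including $p=2$. Over $\R$, the class $x_k$ vanishes because it is a boundary.
\end{proof}

\begin{lem}\label{Lem:K}
The image of $\hpi^K_{n,-4k}\to\hpi^\C_{n,-4k}\cong\pi_n$ is $\pi_n[2^{\nu(k)+4}]$.
\end{lem}

\begin{proof}
Let $K_\infty=K(\mu_{2^\infty})$. This field has $2$-cohomological dimension zero, so $\cS_{-4k}(K_\infty)\simeq\cS_{-4k}(\C)$. The group $\Gal(K_\infty/K)\cong\Z_2$ is generated by an element $g$ with cyclotomic character $5$. The sequence
\[
\cS_{-4k}(K)\to\cS_{-4k}(K_\infty)\xrightarrow{g-1}\cS_{-4k}(K_\infty)
\]
is a fiber sequence. Indeed, the slices involve only motivic cohomology of positive weight, and over $K$ this agrees with \'etale cohomology by \eqref{Eqn:BL}.

The map $g$ is a self-map of the $2$-complete sphere. Its degree is its effect on $H^{0,4k}(K_\infty;\Z_2)=\Z_2(4k)$, namely $5^{4k}$. Finally, $\nu(5^{4k}-1)=\nu(k)+4$.
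\end{proof}

Let $\sigma$ be the sign representation of $C_2$, and also the associated line bundle on $\R P^{4k}$. Let $T_k$ be the Spanier--Whitehead dual of the Thom spectrum of $4k-4k\sigma$ over $\R P^{4k}$. Restriction to the bottom cell is a map $T_k\to S^0$.

\begin{lem}\label{Lem:R}
The group $R_{n,k}$ lies in the image of $\pi_n(T_k)^\wedge_2\to\pi_n$. For $n=0$, both $R_{0,k}$ and this image equal $2\Z_2$.
\end{lem}

\begin{proof}
Equivariant Betti realization \cite{HO16} sends a class in $\hpi^\R_{n,-4k}$ to a map from $S^{n+4k-4k\sigma}$ to the $2$-complete $C_2$-sphere. Restricting to the free $C_2$-space $S((4k+1)\sigma)$ gives a class in $\pi_n(T_k)^\wedge_2$ with the same underlying map.

A class in $\pi_0(T_k)^\wedge_2$ of odd degree would split off the bottom cell of the Thom spectrum after $2$-completion. This is impossible, since the total Stiefel--Whitney class $(1+t)^{-4k}$ is not $1$ in $\F_2[t]/t^{4k+1}$. On the other hand, complex conjugation fixes $\tau^{4k}$, so its transfer to $\R$ restricts to $2\tau^{4k}$.
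\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:B}]
The first assertion of (1) follows from Proposition \ref{Prop:Image}. The cokernel is zero for $s<-2$ because the negative stems over $\C$ vanish. It is zero for $w=0$ because $1$ is defined over $\R$.

In weight $-4k$, we have $\im\partial=x_k\cdot\pi_{s+1}$. All of these classes are locally trivial by Lemma \ref{Lem:Trivial}. By Proposition \ref{Prop:Image}, they make up $\Sha_{s,-4k}(\Q;2)$. Lemma \ref{Lem:K} identifies the kernel of $\partial$, which proves (2). For $s=-1$, the quotient is $\Z_2/2\Z_2$ by Lemma \ref{Lem:R}, which proves (3).
\end{proof}

\begin{rem}\label{Rmk:L}
The image of $x_k$ in the $2$-complete group $\pi^\Q_{-1,-4k}(L)$ is locally trivial. It is also nonzero. Otherwise, mapping to the pullback formed from $L$ over $\R$, $K$ and $\C$, we would find that $\tau^{4k}\in\pi_{0,-4k}^\C(L)$ is the sum of a class from $\R$ and a class from $K$. Consider their images in $H^{0,4k}(\C;\Z_2)$. The first is even by the computation of \cite{BIK22}, which is tabulated in \cite[App.~B]{KQ22}. The second is zero, since $H^{0,4k}(K;\Z_2)=0$. This is a contradiction.

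The point is that $\tau^{4k}\in H^{0,4k}(\R;\Z_2)$ does not lift to $\Q$. The slice differential which it supports over $\R$ has no counterpart over $\Q$, although its target does.
\end{rem}

\subsection{Number fields with a real place}

\begin{proof}[Proof of Theorem \ref{MT:C}(1)]
The restriction of $x_k$ to $F$ is locally trivial by Lemma \ref{Lem:Trivial}. We show that it is not zero. Choose a lift $y\in\pi_{-1}f_1\cS_{-4k}(B)$ of $x_k$. By Theorem \ref{MT:B}, $y\neq0$.

By \eqref{Eqn:Slices}, the groups $\pi_0f_1\cS_{-4k}(\C)$ and $\pi_{-1}f_1\cS_{-4k}(K)$ vanish. Proposition \ref{Prop:Square} then shows that $y$ is nonzero over $\R$. As $F$ embeds in $\R$, it is nonzero over $F$. Finally, $H^{0,4k}(F;\Z_2)=0$, so the map $\pi_{-1}f_1\cS_{-4k}(F)\to\hpi^F_{-1,-4k}$ is injective.
\end{proof}

\subsection{The Grunwald--Wang phenomenon}

\begin{proof}[Proof of Theorem \ref{MT:C}(2)]
Let $n=2^{r-1}-1$. The image of $J$ in $\pi_n$ is a cyclic direct summand of order $2^r$ \cite[Thm.~1.1.13]{Rav86}. Let $\alpha$ be a generator, and put $x=[a]\cdot\alpha\in\hpi^F_{n-1,-1}$.

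Over $F_v$, write $a=b^{2^r}$. In Milnor--Witt K-theory, $[a]=2^{r-1}(1+\langle-1\rangle)[b]$ \cite[Ch.~3]{Mor12}. We also have
\[
2^r-2^{r-1}(1+\langle-1\rangle)=(1-\langle-1\rangle)^r.
\]
This element lies in the cube of the fundamental ideal, which is zero because $F_v$ is not real. So $x=2^r[b]\alpha=0$ over $F_v$.

Now apply \'etale realization over $F$. In the descent spectral sequence, $[a]$ is detected by its Kummer class. Hence $x$ has filtration at least one, and its class in
\[
H^1(F;\pi_n(1))\cong F^\times\otimes\pi_n
\]
is $a\otimes\alpha$. This is nonzero, because $\alpha$ generates a summand and $a$ is not a $2^r$-th power. No differential can hit $H^1$, so $x\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Quadratic}]
If $d>0$, apply Theorem \ref{MT:C}(1). If $d=-1$ or $d=-2$, then $\Gamma$ is procyclic and Theorem \ref{MT:A} applies. Assume that $d<-2$, so that $F$ contains none of $\sqrt{-1}$, $\sqrt2$, $\sqrt{-2}$.

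The field $\Q_2(\sqrt d)$ contains one of these three roots exactly when $d\equiv7\pmod8$ or $d\equiv\pm2\pmod{16}$. If it contains none of them, then $\Gamma_v=\Z_2^\times$ at the one or two dyadic places. So $(F,2)$ is admissible.

If it contains one of them, then so does every completion of $F$. Then $16$ is an eighth power in every completion, and $2^8$ is a sixteenth power in every completion. But $b^{16}=2^8$ with $b\in F$ would force $b^2=\pm2$. So Theorem \ref{MT:C}(2) applies with $r=4$.
\end{proof}

\subsection{Nonnegative stems over $\Q$}

The generating hypothesis \cite{Fre66} is the assertion that a map of finite spectra is null if it induces zero on homotopy groups.

\begin{prop}\label{Prop:Freyd}
Suppose that, for some $k\geq1$, the groups $\Sha_{s,-4k}(\Q;2)$ vanish for all $s\geq0$. Then there is an essential map of finite $2$-local spectra which induces zero on homotopy groups.
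\end{prop}

\begin{proof}
Work with $2$-local spectra, and put $m=\nu(k)+4$. Let $\iota\colon S^0\to W$ be the cofiber of the map
\[
T_k\oplus\Sigma^{-1}S^0/2^m\longrightarrow S^0
\]
given by restriction and by the pinch map. By Lemma \ref{Lem:R}, the image of this map on $\pi_0$ consists of even classes, so $\iota\neq0$.

By the hypothesis and Theorem \ref{MT:B}(2), we have $\pi_n=\pi_n[2^m]+R_{n,k}$ for all $n>0$. So $\iota$ kills all positive stems, again by Lemma \ref{Lem:R}. Therefore, for every $j$, the composite
\[
\Sigma^{-1}S^0/2^j\to S^0\xrightarrow{\ \iota\ }W
\]
is zero on homotopy groups. It is null only if $\iota$ is divisible by $2^j$. Since $\pi_0W$ is a finitely generated $\Z_{(2)}$-module, this fails for large $j$.
\end{proof}

\begin{thebibliography}{RS{\O}21}

\bibitem[Bac18]{Bac18}
T.~Bachmann. Motivic and real \'etale stable homotopy theory. \emph{Compos. Math.}, 154:883--917, 2018.

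\bibitem[Bac21]{Bac21}
T.~Bachmann. Rigidity in \'etale motivic stable homotopy theory. \emph{Algebr. Geom. Topol.}, 21:173--209, 2021.

\bibitem[BBX25]{BBX25}
T.~Bachmann, R.~Burklund, and Z.~Xu. Motivic stable stems and Galois approximations of cellular motivic categories. arXiv:2503.12060, 2025.

\bibitem[BCQ21]{BCQ21}
W.~Balderrama, D.~L. Culver, and J.~D. Quigley. The motivic lambda algebra and motivic Hopf invariant one problem. arXiv:2112.07479, 2021.

\bibitem[BIK22]{BIK22}
E.~Belmont, D.~C. Isaksen, and H.~J. Kong. $\R$-motivic $v_1$-periodic homotopy. arXiv:2204.05937, 2022.

\bibitem[B{\O}22]{BO22}
T.~Bachmann and P.~A. {\O}stv{\ae}r. Topological models for stable motivic invariants of regular number rings. \emph{Forum Math. Sigma}, 10, 2022.

\bibitem[Fre66]{Fre66}
P.~Freyd. Stable homotopy. In \emph{Proceedings of the Conference on Categorical Algebra (La Jolla, 1965)}, pages 121--172. Springer, 1966.

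\bibitem[Gei04]{Gei04}
T.~Geisser. Motivic cohomology over Dedekind rings. \emph{Math. Z.}, 248:773--794, 2004.

\bibitem[HKO11]{HKO11}
P.~Hu, I.~Kriz, and K.~Ormsby. Convergence of the motivic Adams spectral sequence. \emph{J. K-Theory}, 7:573--596, 2011.

\bibitem[HO16]{HO16}
J.~Heller and K.~Ormsby. Galois equivariance and stable motivic homotopy theory. \emph{Trans. Amer. Math. Soc.}, 368:8047--8077, 2016.

\bibitem[KQ22]{KQ22}
H.~J. Kong and J.~D. Quigley. The slice spectral sequence for a motivic analogue of the connective $K(1)$-local sphere. arXiv:2209.08603, 2022.

\bibitem[Lev13]{Lev13}
M.~Levine. Convergence of Voevodsky's slice tower. \emph{Doc. Math.}, 18:907--941, 2013.

\bibitem[Lev14]{Lev14}
M.~Levine. A comparison of motivic and classical stable homotopy theories. \emph{J. Topol.}, 7:327--362, 2014.

\bibitem[Mor12]{Mor12}
F.~Morel. \emph{$\mathbb{A}^1$-algebraic topology over a field}. Lecture Notes in Mathematics 2052. Springer, 2012.

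\bibitem[NSW08]{NSW08}
J.~Neukirch, A.~Schmidt, and K.~Wingberg. \emph{Cohomology of number fields}. Second edition. Springer, 2008.

\bibitem[O{\O}13]{OO13}
K.~M. Ormsby and P.~A. {\O}stv{\ae}r. Motivic Brown--Peterson invariants of the rationals. \emph{Geom. Topol.}, 17:1671--1706, 2013.

\bibitem[Rav86]{Rav86}
D.~C. Ravenel. \emph{Complex cobordism and stable homotopy groups of spheres}. Academic Press, 1986.

\bibitem[RS{\O}19]{RSO19}
O.~R\"ondigs, M.~Spitzweck, and P.~A. {\O}stv{\ae}r. The first stable homotopy groups of motivic spheres. \emph{Ann. of Math. (2)}, 189:1--74, 2019.

\bibitem[RS{\O}21]{RSO21}
O.~R\"ondigs, M.~Spitzweck, and P.~A. {\O}stv{\ae}r. The second stable homotopy groups of motivic spheres. arXiv:2103.17116, 2021.

\bibitem[Spi18]{Spi18}
M.~Spitzweck. A commutative $\mathbb{P}^1$-spectrum representing motivic cohomology over Dedekind domains. \emph{M\'em. Soc. Math. Fr.}, 157, 2018.

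\bibitem[Voe11]{Voe11}
V.~Voevodsky. On motivic cohomology with $\Z/l$-coefficients. \emph{Ann. of Math. (2)}, 174:401--438, 2011.

\bibitem[Wei13]{Wei13}
C.~A. Weibel. \emph{The $K$-book}. Graduate Studies in Mathematics 145. Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
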